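# Completely polarized scalar induced gravitational waves in chiral scalar–tensor theory of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract** We calculate the scalar induced gravitational waves (SIGWs) of chiral scalar–tensor gravity with velocity birefringence, time-dependent couplings, and the parity-violating (PV) terms that contain second derivatives of the scalar field. For constant birefringence we obtain the kernel in closed form, exactly in the couplings and for any sound speed. For a smooth coupling history that ends at conformal time $\eta_*$, we show that the resonant energy density grows as $\eta_*^3$, and we compute its coefficient. A canonical scalar field obeys a helicity selection rule: the fusion of two scalar waves produces only the faster helicity, and Cherenkov emission only the slower one. When the birefringence keeps one sign, the degree of circular polarization tends to $+1$ and $-1$ on broad frequency bands as $\eta_*$ grows, however weak the coupling is. We also obtain the full spectrum at weak coupling, uniformly in $\eta_*$. A dimensionless coupling of order $(k\eta_*)^{-3/4}$ already gives a polarization of order one.

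## 1 Introduction

Gravitational waves (GWs) travel almost freely once produced, so a stochastic background records the laws of gravity at very early times. One such background is unavoidable, because density perturbations source tensor modes at second order [1–6]. For Gaussian perturbations in general relativity (GR), these scalar induced gravitational waves (SIGWs) have equal power in the two helicities. Their circular polarization is therefore a test of parity.

The best known parity-violating (PV) theory is Chern–Simons (CS) gravity [7]. Crisostomi, Noui, Charmousis and Langlois [8] extended it to the chiral scalar–tensor theory by adding two Lagrangians, $\mathcal L_{\rm PV1}$ and $\mathcal L_{\rm PV2}$, with first and second derivatives of the scalar field. The characteristic effect of these terms is velocity birefringence [9].

SIGWs were calculated for CS gravity in Ref. [10], and for the chiral scalar–tensor theory by Feng, Zhang and Gao [11]. The latter work omits $\mathcal L_{\rm PV2}$, sets the velocity birefringence to zero, and treats two special choices of the coupling functions. Feng, Fang and Gao [12] then derived the source for the seven ghost-free Lagrangians of Ref. [13], and computed the spectrum for the two that leave the Green's function of GR unchanged. A constant helicity-dependent frequency has been included in teleparallel gravity [14]. To our knowledge, the spectrum has not been obtained in the velocity-birefringent sector of the chiral scalar–tensor theory.

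In this work we solve that sector during radiation domination. There are three results.

1. Equation (25) is the exact kernel for constant birefringence. It contains the kernels of GR, of CS gravity and of Case 1 of Ref. [11].
2. Equations (27) and (28) give the resonant spectrum for general coupling histories and primordial spectra of finite width. They imply the complete polarization (29).
3. Equation (30) gives the full spectrum for a weakly coupled canonical field, including the crossover from the unpolarized signal of GR to the completely polarized one.

Several ingredients have precedents. Poles in the kernel and growth with the duration of the source occur in parity-conserving Horndeski and beyond-Horndeski theories [15,16]. Gravitational Cherenkov emission [17–19] and the decay of GWs into scalar waves [20] are known, as are helicity-dependent thresholds in Lorentz-violating electrodynamics [21]. The new point is that a canonical scalar sits exactly on the threshold between two production channels, so that any birefringence sends the two helicities into different channels.

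We present the action in Sect. 2 and the equation of motion (EOM) in Sect. 3. Section 4 treats the Green's function and the source, Sect. 5 contains the spectra, and Sect. 6 concludes. The detailed derivations are in Appendices A–C.

## 2 Chiral scalar–tensor theory of gravity

The action is

$$S=\int d^4x\sqrt{-g}\left[\frac{R+\mathcal L_{\rm PV}}{2\kappa^2}+\mathcal L_\varphi(\varphi,X)\right],\qquad X=-\tfrac12(\partial\varphi)^2, \tag{1}$$

with $\mathcal L_{\rm PV}=\mathcal L_{\rm CS}+\mathcal L_{\rm PV1}+\mathcal L_{\rm PV2}$. On the surfaces of constant $\varphi$, let $N$ be the lapse, $K_{ij}$ the extrinsic curvature and $\sigma_{ij}$ its trace-free (TF) part. Let $E_{ij}$ and $B_{ij}=\varepsilon_{kl(i}D^kK^l{}_{j)}$ be the electric and magnetic parts of the Weyl tensor. We write

$$\mathcal L_{\rm PV}=f_1\,E\cdot B+f_2\,\mathcal E\cdot B+f_3\,\sigma\cdot B+f_4\,\mathcal O, \tag{2}$$

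where the $f_i$ are functions of $\varphi$ and $X$, a dot contracts both indices, and

$$\begin{aligned}\mathcal E_{ij}&=\big({}^{(3)}\!R_{ij}+KK_{ij}-K_{ik}K^k{}_j\big)^{\rm TF},\\ \mathcal O&=\varepsilon^{ijk}\big(K_i{}^mK_j{}^nD_mK_{kn}+{}^{(3)}\!R_{il}K^l{}_kD_j\ln N\big).\end{aligned} \tag{3}$$

The first two terms of Eq. (2) are $\mathcal L_{\rm CS}+\mathcal L_{\rm PV1}$. Indeed, $B$ is the only pseudotensor in the $3+1$ decomposition of the Riemann tensor, so $E\cdot B$ and $\mathcal E\cdot B$ are the only parity-odd quadratic invariants. Comparing the quadratic action below with Eqs. (10) and (11) of Ref. [11] fixes, in the notation of that paper,

$$f_1=4\vartheta-8X(4a_1+2a_2+a_3+8a_4),\qquad f_2=8X(2a_1+a_3). \tag{4}$$

The last two terms are the unitary-gauge form of the degenerate $\mathcal L_{\rm PV2}$ of Ref. [8], with the spatial Riemann tensor expressed through the Ricci tensor. In terms of the coefficients $b_i$ of that Lagrangian, $f_3\propto X^{3/2}b_1$, and $f_4$ is $X^2$ times a combination of $b_3,b_4,b_5$. The two cases of Ref. [11] have $f_2=f_3=f_4=0$.

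We use the Newtonian gauge,

$$ds^2=a^2\left[-(1+2\psi)d\eta^2+\big((1-2\psi)\delta_{ij}+\tfrac12h_{ij}\big)dx^idx^j\right]. \tag{5}$$

The background and the linear scalar perturbations are unaffected by Eq. (2). With $\mathcal H=a'/a$, we define $\chi$ and $\alpha$ and record the momentum constraint:

$$\chi=\frac{\delta\varphi}{\varphi'},\qquad \alpha=\psi-\chi'-\mathcal H\chi,\qquad \psi'+\mathcal H\psi=(\mathcal H^2-\mathcal H')\chi . \tag{6}$$

Let $(Ch)_{ij}=\epsilon_{ikl}\partial_kh_{lj}$. As shown in Appendix A, the action for SIGWs is $(2\kappa^2)^{-1}\int d^4x\,(\mathcal L_{hh}+\mathcal L_{ssh})$, with

$$\begin{aligned}\mathcal L_{hh}&=\frac{a^2}{16}\left[h'\cdot h'-\partial_kh\cdot\partial_kh+\ell_1\,h'\cdot Ch'+\ell_2\,\nabla^2h\cdot Ch\right],\\ \mathcal L_{ssh}&=\frac{a^2}{2}\,\mathcal S\cdot h+\frac{a^2}{4}\left[U\cdot Ch'+V\cdot C\nabla^2h\right].\end{aligned} \tag{7}$$

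Here $\mathcal S_{ij}=2\partial_i\psi\partial_j\psi+2(\mathcal H^2-\mathcal H')\partial_i\chi\partial_j\chi$ is the source of GR, and

$$\begin{aligned}U_{ij}&=-4\ell_1\,\partial_i\psi\partial_j\chi-\mathcal H^{-1}\ell_3\,\partial_i\alpha\partial_j\psi+\ell_4\,\partial_i\alpha\partial_j\chi,\\ V_{ij}&=\mathcal H^{-1}\ell_5\,\partial_i\psi\partial_j\chi+\ell_6\,\partial_i\chi\partial_j\chi .\end{aligned} \tag{8}$$

The couplings enter through six comoving lengths,

$$\begin{aligned}
a^2\ell_1&=\tfrac14f_1'+\mathcal H(f_2-f_4)+af_3, & a^2\ell_2&=\tfrac14f_1'+\tfrac12f_2',\\
a^2\ell_3&=\mathcal H\left[f_2-f_4-2X(f_{1X}+f_{2X})\right], & a^2\ell_4&=a(f_3-2Xf_{3X})+2\mathcal HXf_{4X},\\
a^2\ell_5&=\mathcal H(f_2-f_4), & a^2\ell_6&=af_3-\tfrac12f_4',
\end{aligned} \tag{9}$$

where $f_{iX}=\partial f_i/\partial X$ and $f_i'$ is the derivative along the background. Such vertices were given in expanded form in Refs. [11,12]. The compact form (8) is what allows us to integrate them.

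Our main example is the ghost-free operator with the fewest derivatives,

$$\mathcal L_{\rm PV}=f_3(\varphi)\,\sigma\cdot B:\qquad \ell_1=\ell_4=\ell_6=f_3/a\equiv\ell,\qquad \ell_2=\ell_3=\ell_5=0. \tag{10}$$

## 3 The equation of motion for SIGWs

We expand in circular polarizations $p^A_{ij}$, $A=R,L$, on which $C=-\lambda^Ak$ with $\lambda^R=-\lambda^L=1$. Variation of Eq. (7) gives

$$\big(a^2z^Ah^{A\prime}_{\boldsymbol k}\big)'+a^2y^Ak^2h^A_{\boldsymbol k}=4a^2\mathcal S^A_{\boldsymbol k}+2\lambda^Ak\left[(a^2U^A_{\boldsymbol k})'+k^2a^2V^A_{\boldsymbol k}\right]. \tag{11}$$

In terms of the dimensionless couplings $\epsilon_i=k\ell_i$,

$$z^A=1-\lambda^A\epsilon_1,\qquad y^A=1-\lambda^A\epsilon_2,\qquad c_A^2=\frac{y^A}{z^A}=1+\lambda^A\frac{\epsilon_1-\epsilon_2}{z^A}, \tag{12}$$

where $c_A$ is the phase speed. We require $z^A,y^A>0$ for stability. Whenever $\ell_1\ne\ell_2$, one helicity has $c_A>1$ and the other has $c_A<1$.

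## 4 SIGWs during the radiation-dominated era

### 4.1 The background and first-order perturbations

We take $a\propto\eta$ and a constant sound speed $0<c_s\le1$. A canonical field with an exponential potential gives $c_s=1$, while $\mathcal L_\varphi\propto X^2$ gives $c_s^2=1/3$. Reference [11] starts from a canonical field but uses the transfer function for $c_s^2=1/3$. By keeping $c_s$ free we cover both choices.

The comoving curvature perturbation $\mathcal R=\psi+\mathcal H\chi$ obeys $\mathcal R''+2\mathcal H\mathcal R'+c_s^2k^2\mathcal R=0$. Let $\zeta$ be its primordial value. By Eq. (6), the modes of $\mathcal R$, $\psi$, $\mathcal H\chi$ and $\alpha$ equal $\zeta(\boldsymbol k)$ times

$$T_{\mathcal R}=j_0(w),\qquad T_\psi=\frac{2j_1(w)}{w},\qquad T_\chi=T_{\mathcal R}-T_\psi,\qquad T_\alpha=wj_1(w), \tag{13}$$

respectively, where $w=c_sk\eta$.

### 4.2 The Green's function

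The bound on the speed of GWs [22] applies to the late universe, so it is enough that the PV terms switch off at some time $\eta_*$. We set $x=k\eta$, $x_*=k\eta_*$ and $\tau=\eta/\eta_*$.

We assume that *the $\epsilon_i$ are smooth functions of $\tau$, constant near $\tau=0$ and zero for $\tau\ge1$.* Their shapes are otherwise arbitrary. By Eq. (9), this holds if $f_{1,2,4}/(a^2\eta)$, $f_3/a$ and the corresponding ratios for $Xf_{iX}$ are such functions. We denote the overall size of the $\epsilon_i$ by $\epsilon$.

With $u=k'/k$ and $v=|\boldsymbol k-\boldsymbol k'|/k$, write

$$h^A_{\boldsymbol k}=\frac4{k^2}\int\frac{d^3k'}{(2\pi)^{3/2}}\,p^{Aij}k'_ik'_j\,\zeta(\boldsymbol k')\zeta(\boldsymbol k-\boldsymbol k')\,I^A(u,v,x). \tag{14}$$

Equation (11) becomes

$$\partial_x\big(x^2z^A\partial_xI^A\big)+x^2y^AI^A=x^2F^A, \tag{15}$$

with $F^A$ given below. Let $\rho_A(x)/x$ be the homogeneous solution with $\rho_A=e^{ix}$ for $x\ge x_*$. Conservation of the Wronskian gives the retarded solution

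$$xI^A=\int_0^xd\bar x\;{\rm Im}\big[\rho_A(x)\rho_A^*(\bar x)\big]\,\bar xF^A(\bar x).$$

At late times, therefore,

$$xI^A\to{\rm Im}\big[e^{ix}\mathcal K_A^*\big],\qquad \mathcal K_A(u,v)=\int_0^\infty dx\,\rho_A\,xF^A. \tag{16}$$

To find $\rho_A$, define $\Phi=x-\int_x^\infty(c_A-1)\,d\bar x$ and $W=x(z^Ay^A)^{1/4}$. The function $\varrho=(z^Ay^A)^{1/4}\rho_A$ satisfies

$$\varrho_{\Phi\Phi}+\big(1-W_{\Phi\Phi}/W\big)\varrho=0 .$$

The potential $W_{\Phi\Phi}/W$ vanishes where the couplings are constant. Elsewhere it is $O(\epsilon/x_*^2)$, on an interval of length $O(x_*)$. Gronwall's inequality applied to the associated Volterra equation then gives, uniformly in $x>0$,

$$\rho_A=(z^Ay^A)^{-1/4}e^{i\Phi}+O(\epsilon/x_*). \tag{17}$$

The accumulated birefringent phase, of order $\epsilon x_*$, is not assumed to be small.

### 4.3 The source term

Let $p=c_su$, $q=c_sv$ and $T_{ab}=\frac12[T_a(px)T_b(qx)+T_b(px)T_a(qx)]$. Equations (8) and (11) give $F^A=F_{\rm GR}+F^A_{\rm PV}$, where $F_{\rm GR}=2T_{\psi\psi}+4T_{\chi\chi}$ and

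$$F^A_{\rm PV}=\frac{\lambda^A}{2}\left\{\frac1{x^2}\partial_x\Big[x^3\big(-4\epsilon_1T_{\psi\chi}-\epsilon_3T_{\alpha\psi}+\epsilon_4T_{\alpha\chi}\big)\Big]+x^2\big(\epsilon_5T_{\psi\chi}+\epsilon_6T_{\chi\chi}\big)\right\}. \tag{18}$$

At large $w$, $T_\chi\simeq\sin w/w$, $T_\alpha\simeq-\cos w$ and $T_\psi\simeq-2\cos w/w^2$. Hence $xF_{\rm GR}=O(1/x)$, whereas for $x\ge1$

$$xF^A_{\rm PV}=\sum_{\hat p=\pm p,\ \hat q=\pm q}e^{-i\nu x}\left[xM_1(\tau)+M_0(\tau)+O(\epsilon/x)\right],\qquad \nu=\hat p+\hat q. \tag{19}$$

The leading coefficients of $e^{-i\nu x}$ in $T_{\chi\chi}$, $T_{\alpha\chi}$, $T_{\alpha\psi}$ and $T_{\psi\chi}$ are, in that order,

$$-\frac1{4\hat p\hat qx^2},\qquad -\frac{i\nu}{8\hat p\hat qx},\qquad \frac{p^2+q^2}{4p^2q^2x^2},\qquad -\frac{i\nu}{4p^2q^2x^3}.$$

Substitution in Eq. (18) yields

$$M_1=-\lambda^A\,\frac{\epsilon_4\nu^2+2\epsilon_6}{16\hat p\hat q}. \tag{20}$$

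This term comes only from $\mathcal L_{\rm PV2}$. Without $\mathcal L_{\rm PV2}$ we have $\epsilon_4=\epsilon_6=0$, and the leading term is

$$M_0=i\lambda^A\nu\,\frac{\epsilon_3(p^2+q^2)-\epsilon_5}{8p^2q^2}. \tag{21}$$

## 5 The power spectra and the degree of circular polarization

For Gaussian $\zeta$, the standard contraction [3,11] and the time average $\overline{(xI^A)^2}=|\mathcal K_A|^2/2$ give the late-time fractional energy density of each helicity,

$$\Omega_A(k)=\frac1{24}\int_0^\infty du\int_{|1-u|}^{1+u}dv\;\mathcal J\,|\mathcal K_A|^2\,\mathcal P_\zeta(uk)\mathcal P_\zeta(vk), \tag{22}$$

$$\mathcal J=\left[\frac{\big((u+v)^2-1\big)\big(1-(u-v)^2\big)}{4uv}\right]^2. \tag{23}$$

The total is $\Omega_{\rm GW}=\Omega_R+\Omega_L$, and the degree of circular polarization is $\Pi=(\Omega_R-\Omega_L)/\Omega_{\rm GW}$. These quantities have their usual meaning, because the theory is GR after $\eta_*$.

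In Sects. 5.2 and 5.3, $\mathcal P_\zeta$ is any continuous function that is positive on an interval $(k_1,k_2)$, with $0<k_1<k_2<\infty$, and zero outside. All limits are taken at fixed $k$.

### 5.1 The case of constant birefringence

First let the $\epsilon_i$ be constant at all times. The free wave in $xI^A$ is then ${\rm Im}[e^{ic_Ax}\mathcal K_{0A}^*]/(z^Ac_A)$, where

$$\mathcal K_{0A}=\int_0^\infty dx\,xF^Ae^{i(c_A+i0)x}.$$

We introduce

$$r=\frac{p^2+q^2}{2pq},\qquad t=\frac{c_A^2}{2pq},\qquad s=r-t,$$

$$Q_0=\frac12\ln\left|\frac{1+s}{1-s}\right|+\frac{i\pi}2\Theta(1-|s|),\qquad Q_1=sQ_0-1, \tag{24}$$

and denote $d/ds$ by an overdot, so that $\dot Q_0=1/(1-s^2)$. For $s\ne\pm1$, Appendix B gives the exact result

$$\begin{aligned}pq\,\mathcal K_{0A}=2sQ_1+\frac{\lambda^A}2\Big\{&4\epsilon_1tQ_1-(\epsilon_3+\epsilon_4)\,r\,(Q_1+2t\dot Q_1)\\&+\frac{\epsilon_4}2\big(Q_0+3t\dot Q_0-2t^2\ddot Q_0\big)+\frac{\epsilon_5}{pq}\big(r\dot Q_1-\dot Q_0-2Q_1\big)\\&+\frac{\epsilon_6}{pq}\big(2Q_1+\tfrac52\dot Q_0-2r\dot Q_1-t\ddot Q_0\big)\Big\}.\end{aligned} \tag{25}$$

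Case 1 of Ref. [11] is recovered for $c_s^2=1/3$, $\epsilon_1=\epsilon_2=k(\mathcal D_{cs}+\mathcal D_0)$, $\epsilon_3=-\frac83k\mathcal D_0$ and $\epsilon_4=\epsilon_5=\epsilon_6=0$.

Now let the couplings switch off as in Sect. 4.2. If $c_A(\tau)$ never equals $p+q$ or $|p-q|$, Appendix B shows that

$$|\mathcal K_A|^2=\left.\frac{|\mathcal K_{0A}|^2}{\sqrt{z^Ay^A}}\right|_{\tau=0}+O(1/x_*). \tag{26}$$

Away from resonance, the spectrum is thus independent of how the couplings switch off.

The kernel (25) has poles at $c_A=p+q$ and $c_A=|p-q|$. With $\mathcal L_{\rm PV2}$ they are in general double poles. They are not square integrable, so the finite duration of the PV epoch is essential for a spectrum of finite width.

### 5.2 The case of a long PV epoch

Fix the functions $\epsilon_i(\tau)$, which need not be small, and let $x_*\to\infty$. Put $n=1$ in general, and $n=0$ if $\mathcal L_{\rm PV2}$ is absent. We prove in Appendix C that

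$$\Omega_A=x_*^{2n+1}\left[\Gamma_A+o(1)\right], \tag{27}$$

$$\Gamma_A=\frac{\pi}{12c_s}\int_0^1\frac{\tau^{2n}\,d\tau}{\sqrt{z^Ay^A}}\int d\xi\;\mathcal J\,|M_n|^2\,\mathcal P_\zeta(uk)\mathcal P_\zeta(vk). \tag{28}$$

The integrand is evaluated at $\nu=c_A(\tau)$, $u=(\beta+\xi)/2$ and $v=|\beta-\xi|/2$, where $\beta=c_A(\tau)/c_s$. The triangle inequality $|u-v|\le1\le u+v$ leaves one channel open at each time:

- **Fusion.** If $\beta>1$, then $u+v=\beta$ and $0<\xi<1$. Two scalar waves merge into a GW.
- **Cherenkov emission.** If $\beta<1$, then $u-v=\beta$ and $\xi>1$. A scalar wave emits a GW and loses momentum.

At $\beta=1$ the factor $\mathcal J$ vanishes.

For a canonical field $\beta=c_A$, and Eq. (12) gives the selection rule: *the faster helicity is produced resonantly only by fusion, and the slower one only by Cherenkov emission.* Fusion requires $2k_1<c_Ak<2k_2$. Cherenkov emission requires $c_Ak<k_2-k_1$ and $(1+c_A)k<2k_2$. When the relevant conditions hold, the product $\mathcal J\mathcal P_\zeta\mathcal P_\zeta$ is positive on an interval of $\xi$.

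Suppose now that $\ell_1\ge\ell_2$ at all times and $|c_A-1|\le\delta<1$. Suppose also that, for each helicity, $\epsilon_4c_A^2+2\epsilon_6\neq0$ at some time with $\ell_1>\ell_2$. In each of the following bands one of $\Gamma_{R},\Gamma_L$ is then positive and the other is zero, so that

$$\lim_{x_*\to\infty}\Pi(k)=\begin{cases}+1,& \max\left\{2k_1,\dfrac{k_2-k_1}{1-\delta}\right\}<k<\dfrac{2k_2}{1+\delta},\\[3mm] -1,& 0<k<\min\left\{k_2-k_1,\dfrac{2k_1}{1+\delta}\right\}.\end{cases} \tag{29}$$

The bands do not shrink as the coupling tends to zero. If $k_2\le3k_1$, they fill the whole resonant spectrum in that limit. The signs are reversed when $\ell_1\le\ell_2$.

The assumptions hold in the model (10) for every sufficiently small $f_3\ge0$ that is not identically zero, since $\epsilon_4c_A^2+2\epsilon_6=k\ell\,(c_A^2+2)$. They also hold if instead $f_3\propto b_1(\varphi)X^{3/2}$, for which this factor is $2k\ell\,(1-c_A^2)$.

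Both $\mathcal L_{\rm PV2}$ and the value $c_s=1$ matter here. Without $\mathcal L_{\rm PV2}$, Eq. (9) gives $\ell_1-\ell_2=-\frac12(f_2/a^2)'$. This integrates to zero, so it takes both signs unless it vanishes. For a fixed $c_s<1$ and weak coupling, both helicities are produced by fusion. In the model (10) with $\ell\ge0$, Eq. (28) then gives complete polarization only on two edges of relative width $O(\epsilon)$: $\Pi\to1$ for $2c_sk_1/\max c_R<k<2c_sk_1$, and $\Pi\to-1$ for $2c_sk_2<k<2c_sk_2/\min c_L$.

### 5.3 The case $c_s=1$ with weak coupling

It remains to find how long the PV epoch must last. Let the $\epsilon_i$ be $\epsilon$ times fixed functions of $\tau$, and let $\epsilon\to0$. We prove in Appendix C that, *uniformly in $x_*\ge1$*,

$$\begin{aligned}\Omega_R&=\tfrac12\Omega_{\rm GR}+\mathcal A_+\mathcal W_++\mathcal A_-\mathcal W_-+o(1+\epsilon^4x_*^3),\\ \Omega_L&=\tfrac12\Omega_{\rm GR}+\mathcal A_+\mathcal W_-+\mathcal A_-\mathcal W_++o(1+\epsilon^4x_*^3).\end{aligned} \tag{30}$$

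Here $\Omega_{\rm GR}$ is the spectrum of GR for $c_s=1$. The coupling history enters only through

$$\mathcal A_\pm=\frac{\pi k^7}{3072}\int_{\pm(\ell_1-\ell_2)>0}d\eta\;\eta^2(\ell_1-\ell_2)^2(\ell_4+2\ell_6)^2, \tag{31}$$

which scale as $\epsilon^4x_*^3$. The shapes of the fusion and Cherenkov signals are

$$\mathcal W_+=\int_0^1du\,\frac{\mathcal P_\zeta(uk)\,\mathcal P_\zeta((1-u)k)}{u^2(1-u)^2},\qquad \mathcal W_-=2\int_0^\infty du\,\frac{\mathcal P_\zeta(uk)\,\mathcal P_\zeta((1+u)k)}{u^2(1+u)^2}. \tag{32}$$

Wherever $(\mathcal A_++\mathcal A_-)(\mathcal W_++\mathcal W_-)>0$, it follows that

$$\Pi=\frac{(\mathcal A_+-\mathcal A_-)(\mathcal W_+-\mathcal W_-)}{\Omega_{\rm GR}+(\mathcal A_++\mathcal A_-)(\mathcal W_++\mathcal W_-)}+o(1). \tag{33}$$

The polarization is therefore of order one already at $\epsilon\sim x_*^{-3/4}$, where $\Omega_{\rm GW}$ is still of the same order as in GR.

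For $\ell_1\ge\ell_2$ and $\epsilon^4x_*^3\to\infty$, Eq. (33) tends to $(\mathcal W_+-\mathcal W_-)/(\mathcal W_++\mathcal W_-)$. This limit depends on neither the size nor the history of the couplings. It is fixed by the shape of the primordial spectrum alone.

As an illustration, take the model (10) with $\ell$ nearly constant until $\eta_*$. Then $\mathcal A_+\simeq\pi(k\ell)^4x_*^3/1024$. For $k=10^{12}\,{\rm Mpc}^{-1}$, in the band of space interferometers, and $\eta_*^{-1}=10^5\,{\rm Mpc}^{-1}$, before nucleosynthesis, we have $x_*=10^7$. This gives $\mathcal A_+\simeq1$ at $k\ell\simeq2.4\times10^{-5}$, and $\mathcal A_+\simeq300$ at $k\ell=10^{-4}$. In the luminal cases of Ref. [11], a small coupling gives $\Pi=O(\epsilon)$ at generic frequencies.

## 6 Conclusion

We have calculated SIGWs in the chiral scalar–tensor theory without dropping $\mathcal L_{\rm PV2}$, without setting the two tensor speeds equal, and without requiring a constant kinetic coefficient. The kernel is elementary for constant birefringence. For general coupling histories the resonant signal grows as $\eta_*^3$ with $\mathcal L_{\rm PV2}$, and as $\eta_*$ without it.

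For a canonical scalar field the two helicities are produced by different processes. If the birefringence keeps one sign, this leads to complete circular polarization, with opposite signs at high and low frequencies. There is no conflict with the unpolarized infrared tail of finite-time sources [23], which concerns $k\to0$ at fixed duration. In that limit $\mathcal A_\pm\propto k^7$ vanishes.

Our results concern the leading term, of order $\mathcal P_\zeta^2$, for Gaussian and undamped scalar perturbations. At a fixed primordial amplitude the growth cannot continue once the GWs drain the scalar waves, which on energetic grounds happens near $\mathcal A_\pm\sim1/\mathcal P_\zeta$. We have not computed this backreaction or other higher-order corrections.

## Appendix A: The quadratic and cubic actions

We set $\gamma=h/2$, and $\simeq$ denotes equality up to total derivatives. For scalars $\phi_1,\phi_2$ we abbreviate

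$$[\phi_1\phi_2]_1=\tfrac12\partial_i\phi_1\partial_j\phi_2\,(C\gamma')_{ij},\qquad [\phi_1\phi_2]_2=\tfrac12\partial_i\phi_1\partial_j\phi_2\,(C\nabla^2\gamma)_{ij}.$$

For a transverse traceless (TT) tensor $Y$, one integration by parts gives

$$\epsilon^{kim}Y_{kl}\,\partial_i\partial_l\phi_1\,\partial_m\phi_2\simeq\partial_i\phi_1\partial_j\phi_2\,(CY)_{ij}. \tag{A1}$$

The quadratic part of each term in Eq. (2) is $B$ contracted with a traceless first-order tensor; for $\mathcal O$, see Eq. (A7). Now $B$ is the symmetrized curl of $K_{ij}$, and this curl is self-adjoint and annihilates $\partial_i\partial_j\phi$ and $\delta_{ij}\phi$. The contribution of each term to the field equations therefore vanishes on the background and on linear scalar perturbations. Its second-order contribution is then gauge invariant, and we may choose a gauge separately for each term. We write $\delta f_i=-2Xf_{iX}\alpha$ for the perturbation of $f_i$ in the unitary gauge.

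**The $f_1$ term.** The density $\sqrt{-g}\,E\cdot B$ is proportional to the Pontryagin density, so it is conformally invariant and independent of the slicing. In the Newtonian gauge we evaluate it on $-N^2d\eta^2+(e^\gamma)_{ij}dx^idx^j$, with $N=e^{2\psi}$.

To first order in $\gamma$, $B={\rm curl}(\gamma'/2N)$. At $\gamma=0$, $NE=\frac12(\partial\partial N)^{\rm TF}$ has zero curl. The cubic vertex thus comes only from the perturbation of $f_1$, which is $\delta f_1+f_1'\chi$ in this gauge. The tensor part of $E$ is $-(\gamma''+\nabla^2\gamma)/4$, and we obtain

$$\mathcal L_1\simeq\frac{f_1'}{16}\big(\gamma'\cdot C\gamma'+\nabla^2\gamma\cdot C\gamma\big)-[(\delta f_1+f_1'\chi)\psi]_1. \tag{A2}$$

**The unitary gauge.** For the other terms we shift time by $\chi$. The lapse becomes $ae^\alpha$, the shift $\hat D^i\chi$, and the spatial metric $a^2e^{2Z}\hat g$. Here $\hat g=e^{\hat\gamma}$, $\hat D$ is its covariant derivative, and

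$$Z=-\psi-\mathcal H\chi,\qquad \hat\gamma_{ij}=\gamma_{ij}-(\partial_i\chi\partial_j\chi)^{\rm TT}. \tag{A3}$$

Second-order scalar and vector perturbations do not enter the TT equation. Equation (6) implies $Z'=\mathcal H\alpha$, so

$$aK^i{}_j=\theta\,\delta^i_j+e^{-\alpha}\Sigma^i{}_j,\qquad \Sigma=\tfrac12\hat g'-\hat D\hat D\chi,$$

with $\theta=\mathcal H$ up to second-order terms. With $(b\times\Sigma)_{il}=\hat\varepsilon_{jk(i}b^j\Sigma^k{}_{l)}$ and the curl of $\hat g$, a conformal rescaling gives

$$\begin{aligned}\sqrt{-g}\,\sigma\cdot B&=ae^{2Z-\alpha}\,\Sigma\cdot{\rm curl}\,\Sigma,\\ \sqrt{-g}\;{}^{(3)}\!R\cdot B&=(\hat R-\hat D\hat DZ+\partial Z\partial Z)\cdot\big[{\rm curl}\,\Sigma+\partial(Z-\alpha)\times\Sigma\big].\end{aligned}$$

At linear order $\hat R_{ij}=-\nabla^2\hat\gamma_{ij}/2$. The Ricci identity and Eq. (A1) then give

$$\partial\partial\phi\cdot{\rm curl}(\hat D\hat D\chi)=-\epsilon^{kim}\hat R_{kl}\,\partial_i\partial_l\phi\,\partial_m\chi\simeq[\phi\chi]_2 .$$

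**The $f_3$ term.** With $G=af_3$, the expansion is

$$\tfrac G4\hat\gamma'\cdot C\hat\gamma'+[(\delta G+G(2Z-\alpha))\chi]_1+G[\chi\chi]_2 .$$

Substituting Eq. (A3) adds $-2G[\chi'\chi]_1$. Since $2Z-\alpha-2\chi'=\alpha-4\psi$, we find

$$\mathcal L_3(G)\simeq\frac G4\gamma'\cdot C\gamma'+[(\delta G+G(\alpha-4\psi))\chi]_1+G[\chi\chi]_2. \tag{A4}$$

**The $f_2$ term.** The Ricci part of $\mathcal E$ gives

$$\frac{f_2'}8\nabla^2\hat\gamma\cdot C\hat\gamma+[\delta f_2Z]_1+f_2\big\{[ZZ]_1+[Z\chi]_2-[(Z-\alpha)Z]_1-[(Z-\alpha)\chi]_2\big\},$$

and Eq. (A3) adds $-\frac12f_2'[\chi\chi]_2$. The part of $\mathcal E$ proportional to $\theta$ gives $\mathcal L_3(\mathcal Hf_2)$. The remaining part, $\nabla^2\chi\,\partial_i\partial_j\chi-\partial_i\partial_k\chi\,\partial_j\partial_k\chi$, gives $-\mathcal Y(f_2)$, where

$$\mathcal Y(f)=\frac f4\,\partial_i\chi\partial_j\chi\,(C\nabla^2\gamma')_{ij}\simeq-\frac{f'}2[\chi\chi]_2-f[\chi'\chi]_2. \tag{A5}$$

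Using $Z+\mathcal H\chi=-\psi$ and $\alpha+\chi'+\mathcal H\chi=\psi$, the sum is

$$\mathcal L_2\simeq\frac{\mathcal Hf_2}4\gamma'\cdot C\gamma'+\frac{f_2'}8\nabla^2\gamma\cdot C\gamma-[(\delta f_2+f_2\alpha+4\mathcal Hf_2\chi)\psi]_1+f_2[\psi\chi]_2. \tag{A6}$$

**The $f_4$ term.** Through cubic order,

$$\sqrt{-g}\,f_4\mathcal O\simeq\mathcal L_3(-\mathcal Hf_4)+f_4\epsilon^{ijk}\big[\Sigma_{im}\Sigma_{jn}\partial_m\Sigma_{kn}+(\hat R_{il}-\partial_i\partial_lZ)\Sigma_{kl}\partial_j\alpha\big]. \tag{A7}$$

In the first term in brackets, the contributions with $\gamma'$ in the first and second factors cancel by Eq. (A1), and the third factor gives $\mathcal Y(f_4)$. The second term gives $-f_4[\alpha Z]_1-f_4[\alpha\chi]_2$. Hence

$$\mathcal L_4\simeq-\frac{\mathcal Hf_4}4\gamma'\cdot C\gamma'-\mathcal H[\delta f_4\chi]_1+f_4[(\alpha+4\mathcal H\chi)\psi]_1-f_4[\psi\chi]_2-\frac{f_4'}2[\chi\chi]_2. \tag{A8}$$

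Adding Eqs. (A2), (A4), (A6) and (A8) to the action of GR gives Eqs. (7)–(9).

## Appendix B: The integral kernel

### 1. Constant couplings

For ${\rm Im}\,\omega>0$, define $\mathcal M_{ab}=\int_0^\infty xT_{ab}e^{i\omega x}dx$ and

$$\mathcal D_{ab}=\int_0^\infty\frac{\partial_x(x^3T_{ab})}{x}e^{i\omega x}dx=(1-\omega\partial_\omega)\mathcal M_{ab},\qquad \mathcal N_{ab}=\int_0^\infty x^3T_{ab}e^{i\omega x}dx=-\partial_\omega^2\mathcal M_{ab}.$$

We use $t=\omega^2/2pq$ and $s=r-t$, calculate at imaginary $\omega$, and continue to $\omega=c_A+i0$. Then $\omega\partial_\omega=-2t\partial_s$. Since $\partial_\omega\mathcal D_{ab}=\omega\mathcal N_{ab}$ and $\mathcal D_{ab}\to0$ as $s\to\infty$, we also have $\mathcal D_{ab}=pq\int_s^\infty\mathcal N_{ab}\,ds$.

The only integral needed is the classical formula [24, §13.22]

$$\int_0^\infty x\,j_l(px)j_l(qx)\,e^{i\omega x}dx=\frac{Q_l(s)}{2pq}. \tag{B1}$$

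Related Legendre representations are used for SIGWs in GR [5]. From Eq. (13),

$$x^2T_{\psi\psi}=\frac{4j_1(px)j_1(qx)}{pq},\qquad T_{\alpha\psi}=2r\,j_1(px)j_1(qx),$$

$$T_{\alpha\mathcal R}=-\frac x2\partial_xT_{\mathcal{RR}},\qquad x^2T_{\mathcal R\psi}=-\Big(\frac1p\partial_p+\frac1q\partial_q\Big)T_{\mathcal{RR}}.$$

The operator in parentheses maps $pq$ to $2r$ and $s$ to $2(1-rs)/pq$. Equation (B1) therefore gives

$$\mathcal M_{\mathcal{RR}}=\frac{Q_0}{2pq},\qquad \mathcal M_{\alpha\psi}=\frac{rQ_1}{pq},\qquad \mathcal M_{\alpha\mathcal R}=\frac{Q_0-t\dot Q_0}{2pq},$$

$$\mathcal N_{\psi\psi}=\frac{2Q_1}{(pq)^2},\qquad \mathcal N_{\mathcal R\psi}=\frac{r\dot Q_1-\dot Q_0}{(pq)^2},\qquad \mathcal N_{\mathcal{RR}}=\frac{\dot Q_0-2t\ddot Q_0}{2(pq)^2}. \tag{B2}$$

With $T_\chi=T_{\mathcal R}-T_\psi$ and $2\int_s^\infty Q_1\,ds=Q_0-sQ_1$, we find

$$\mathcal D_{\psi\psi}=\frac{Q_0-sQ_1}{pq},\qquad \mathcal D_{\psi\chi}=-\frac{tQ_1}{pq},$$

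$$\mathcal D_{\alpha\psi}=\frac{r(Q_1+2t\dot Q_1)}{pq},\qquad \mathcal D_{\alpha\mathcal R}=\frac{Q_0+3t\dot Q_0-2t^2\ddot Q_0}{2pq}. \tag{B3}$$

Finally, $w\,dT_\psi/dw=2T_\chi-T_\psi$ implies $F_{\rm GR}=4T_{\mathcal{RR}}-2x^{-2}\partial_x(x^3T_{\psi\psi})$. This part contributes $4\mathcal M_{\mathcal{RR}}-2\mathcal D_{\psi\psi}=2sQ_1/pq$. Inserting Eqs. (B2) and (B3) in Eq. (18) gives Eq. (25).

There are two checks. First, in Case 1 of Ref. [11], the part of Eq. (25) proportional to $\mathcal D_0$ is, with $m=u^2+v^2$,

$$\frac{\lambda^Ak\mathcal D_0}{4u^3v^3}\left[2(2m^2+15m-27)Q_0-4uv(9+2m)-\frac{48uv\,m(m-3)}{(m-3)^2-4u^2v^2}\right].$$

Its real part and minus its imaginary part equal the non-oscillating parts of Eqs. (B9) and (B10) of that paper.

Second, the choice $f_1=-f_2$, $f_3=f_4=0$ gives $\mathcal L_{\rm PV}\propto R_{\mu\nu}B^{\mu\nu}$. This vanishes on solutions of GR, so it can have no effect at first order. For constant couplings $4\epsilon_1=\frac43\epsilon_2=\epsilon_3=\epsilon_5\equiv e$. Using $s\dot Q_1-\dot Q_0=Q_1$, Eq. (25) gives $\mathcal K_{0A}=(1-\lambda^Ae/4)\mathcal K_{\rm GR}+O(e^2)$, where $\mathcal K_{\rm GR}$ is the kernel at zero coupling. The first-order term cancels in Eq. (26), as required.

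### 2. Switching off away from resonance

We use the Liouville–Green expansion [25, Ch. 10] of Eq. (17) to higher order:

$$(z^Ay^A)^{1/4}\rho_A=e^{i\Phi}\big[1+x_*^{-1}r_1(\tau)+x_*^{-2}r_2(\tau)\big]+O(x_*^{-3}).$$

The $r_j$ are smooth and constant near $\tau=0$, and they and the remainder vanish for $\tau\ge1$. Since $xF^A=O(x)$, the remainder contributes $O(1/x_*)$ to $\mathcal K_A$.

Split the rest of the integral with a smooth cutoff in $\tau$ that equals one near $\tau=0$ and is supported where the couplings are constant. In the outer part, where $x\gtrsim x_*$, the $j$th derivative of each amplitude is $O(x^{1-j})$. The derivative $c_A-\nu$ of each phase is bounded away from zero. Three integrations by parts bound this part by $O(1/x_*)$.

The same bound holds for the outer part of $\mathcal K_{0A}$. The two inner parts agree up to the factor $(z^Ay^A)^{-1/4}e^{i\Phi(0)}[1+O(1/x_*)]$. This proves Eq. (26).

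## Appendix C: The resonant contribution

Write Eq. (22) as $\Omega_A=\|\mathcal K_A\|^2$. The weight of this norm is $\mathcal J\mathcal P_\zeta\mathcal P_\zeta/24$ on the integration domain and zero outside. It is continuous, and has compact support away from $u=0$ and $v=0$.

For each choice of signs in Eq. (19), $\nu=\hat p+\hat q$ and $\tilde\nu=\hat p-\hat q$ are linear coordinates on the $(u,v)$ plane. Plancherel's theorem in $\nu$ gives

$$\Big\|\int_0^\infty g(x)e^{-i\nu x}dx\Big\|\le{\rm const}\times\|g\|_{L^2}. \tag{C1}$$

Every amplitude in Eq. (19), including the remainder, is a finite sum of functions of $x$ multiplied by smooth functions of $(u,v)$. The same is true of $F_{\rm GR}$, and the source is bounded for $x\le1$. Applying Eqs. (17) and (C1) term by term gives

$$\mathcal K_A=\int_0^\infty\rho_A\,xF_{\rm GR}\,dx+\sum_{\hat p,\hat q}\mathcal K^{\rm res}+O(\epsilon x_*^{n/2}),\qquad \mathcal K^{\rm res}=\int_0^{x_*}\frac{x^nM_n\,e^{i(\Phi-\nu x)}}{(z^Ay^A)^{1/4}}\,dx, \tag{C2}$$

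where the error is measured in the norm. The first term has norm $O(1)$.

We next recall a standard semiclassical limit, with its proof. Let $g$ be continuous on $[0,1]$ and zero outside, let $\Psi$ be real and $C^1$, and define

$$G_\Lambda(\mu)=\sqrt\Lambda\int_0^1g(\tau)\,e^{i\Lambda[\Psi(\tau)-\mu\tau]}d\tau .$$

By Plancherel's theorem,

$$\int e^{i\mu b}|G_\Lambda|^2d\mu=2\pi\int g(\tau+b/\Lambda)\,g^*(\tau)\,e^{i\Lambda[\Psi(\tau+b/\Lambda)-\Psi(\tau)]}d\tau .$$

As $\Lambda\to\infty$, this tends to $2\pi\int|g|^2e^{ib\Psi_\tau}d\tau$ by dominated convergence. Lévy's continuity theorem then gives

$$|G_\Lambda(\mu)|^2\longrightarrow2\pi\int_0^1|g(\tau)|^2\,\delta(\mu-\Psi_\tau)\,d\tau \tag{C3}$$

against bounded continuous test functions. The proof is unchanged if $g$ and $\Psi_\tau$ depend on $\Lambda$ and converge uniformly. The polarization identity extends the result to products of two different amplitudes.

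### 1. Fixed couplings and $x_*\to\infty$

Apply Eq. (C3) at fixed $\tilde\nu$, with $\Lambda=x_*$, $\mu=\nu$ and $\Psi_\tau=c_A$. Then integrate over $\tilde\nu$ by dominated convergence. Inside Eq. (22) this gives

$$x_*^{-2n-1}|\mathcal K^{\rm res}|^2\longrightarrow2\pi\int_0^1\frac{\tau^{2n}|M_n|^2}{\sqrt{z^Ay^A}}\,\delta\big(\nu-c_A(\tau)\big)\,d\tau. \tag{C4}$$

The cross terms between different sign choices vanish in the limit. For opposite choices the frequencies are $\nu$ and $-\nu$, and the two factors concentrate on disjoint sets because $c_A>0$. For any other pair the two frequencies are independent coordinates. The cross term then pairs two functions $G_\Lambda$ through a bounded kernel of compact support, which defines a compact operator on $L^2$. It tends to zero because $G_\Lambda\to0$ weakly: its $L^2$ norm is constant, and its integral against a Schwartz function is $O(\Lambda^{-1/2})$.

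The choice $(+,+)$ gives fusion, the choices $(+,-)$ and $(-,+)$ give equal Cherenkov terms, and $(-,-)$ gives nothing. In either channel the delta functions reduce $du\,dv$ to $d\xi/c_s$ on the ranges stated in Sect. 5.2. This proves Eqs. (27) and (28).

### 2. $c_s=1$ and $\epsilon\to0$

Take $n=1$. Equation (17) gives $|e^{-i\Phi(0)}\rho_A-e^{ix}|\le{\rm const}\times\min\{1,\epsilon(1+x)\}$. By Eq. (C1), the first term of Eq. (C2) is therefore $e^{i\Phi(0)}\mathcal K_{\rm GR}+O(\epsilon^{1/2})$, and $\|\mathcal K_{\rm GR}\|^2=\Omega_{\rm GR}/2$.

For each choice of signs, $\mathcal J=[(\nu^2-1)(\tilde\nu^2-1)/4uv]^2$. The weight divided by $(\nu-1)^2$ is thus bounded, and it suffices to study $(\nu-1)\mathcal K^{\rm res}$. The amplitude $H=xM_1(z^Ay^A)^{-1/4}$ vanishes at both ends of the integral, so an integration by parts gives

$$(\nu-1)\mathcal K^{\rm res}=\int_0^{x_*}\big[(c_A-1)H-i\partial_xH\big]e^{i(\Phi-\nu x)}dx. \tag{C5}$$

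The first term contributes $O(\epsilon^2x_*^{3/2})$ to the norm. The second contributes $O(\epsilon x_*^{1/2})$, as does the error in Eq. (C2). These two errors are $o(1+\epsilon^2x_*^{3/2})$ uniformly in $x_*$, because

$$\epsilon x_*^{1/2}=\epsilon^{1/3}\big(\epsilon^2x_*^{3/2}\big)^{1/3}.$$

By passing to subsequences, it is enough to consider the two cases in which $\Lambda=\epsilon x_*$ is bounded or tends to infinity. In the first case $\epsilon^4x_*^3=\epsilon\Lambda^3\to0$, so only the term of GR survives and Eq. (30) holds.

In the second case put $\nu=1+\epsilon\mu$. Apply Eq. (C3) to the first term of Eq. (C5), with $\Psi_\tau=(c_A-1)/\epsilon$, which converges uniformly. At fixed $\tilde\nu$, the weight divided by $(\nu-1)^2$ is bounded and converges locally uniformly on $\mu\ne0$. Its limit is supported on $\mu>0$ for fusion and on $\mu<0$ for Cherenkov emission. The amplitude contains the factor $\Psi_\tau$, so the limiting measure has no mass at $\mu=0$, and the jump of the weight there does not affect the limit.

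The replacement (C4) is therefore valid up to an error $o(\epsilon^4x_*^3)$ in $\Omega_A$. To leading order on the resonance,

$$\mathcal J=(\epsilon_1-\epsilon_2)^2,\qquad |M_1|^2=\frac{(\epsilon_4+2\epsilon_6)^2}{256\,u^2v^2}.$$

With the prefactor $2\pi/24$, these give the terms $\mathcal A_\pm\mathcal W_\pm$ and $\mathcal A_\pm\mathcal W_\mp$ of Eq. (30).

Finally, the three resonant terms concentrate on the lines $u+v=1$, $u-v=1$ and $v-u=1$. These lines are disjoint on the support of the weight. The norm of the fixed function $\mathcal K_{\rm GR}$ on shrinking neighborhoods of them tends to zero. By the Cauchy–Schwarz inequality, all cross terms are $o(1+\epsilon^4x_*^3)$. This completes the proof of Eq. (30).
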